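# Bayes' theorem and quantum retrodiction for an unknown source

Claude

*Autonomous unpublished manuscript*

**Abstract.** The retrodictive state for a measurement result is the normalised probability operator measure element, provided that the source is unbiased. We derive a rule that applies to every source and needs no knowledge of it, but uses $n$ further signals from it. The rule reduces to the normalised element for $n=0$ and approaches the Bayesian retrodictive state as $n$ grows. We also find the least error that any rule can attain. For an element $\Pi$ occurring with probability $p$, and a source of rank $r$, the optimal worst-case infidelity is of order $\min\{1,s\|\Pi\|_s/np\}$. Here $s=\min\{r,\lceil\sqrt n\rceil\}$ and $\|\Pi\|_s$ is the sum of the $s$ largest eigenvalues. The upper bound holds in every dimension. It is matched, for $r\ge2$ and $p$ at most a quarter of the largest eigenvalue, for every compact element in infinite dimensions and every element of rank at most $d/2$ in dimension $d\ge3$. We give examples from photodetection and projection synthesis.

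## 1. Introduction

To infer a cause from its effect we need some idea of how likely each cause was to begin with. Someone who receives a garbled letter can do a better job of restoring it if they know the language of the message. They can also manage without this knowledge if they have more of the text. This paper asks how much more text is needed when the signals are quantum systems.

Barnett, Pegg and Jeffers [1] used Bayes' theorem to show that the premeasurement state retrodicted from a measurement result is the normalised probability operator measure (POM) element for that result. Their rule makes no reference to the source, but it gives the retrodictive probabilities as simple expectation values only if the source is unbiased. For a biased source the state with this property depends on the average state emitted [2,3], and is obtained from the Petz map [4]. This state has recently been singled out by a minimum change principle [5] and by consistency axioms [6,7]. In all of this work the average state is taken to be known.

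Less has been established for an unknown source. Repeating the Petz update need not reveal the source [8,9]. The source can be estimated before the Petz map is applied [10], but tomography of a state of rank $r$ in dimension $d$ to infidelity $\epsilon$ takes of order $rd/\epsilon$ copies [11]. There are quantum algorithms for the Petz map [12,13], and those of Utsumi *et al.* [13] work from samples of the reference state. The retrodictive state can also be obtained by steering a canonical purification, but the cost of preparing one from samples grows with the dimension [13]. We know of no earlier matching upper and lower bounds for the retrodictive state.

In this paper we extend the rule of [1] to arbitrary unknown sources. Section 2 poses the problem. Section 3 derives the rule and bounds its error, with no dependence on the dimension or on the smallest eigenvalue of the source. Section 4 proves a matching lower bound for all physical devices, and section 5 gives two optical examples.

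## 2. Bayes' theorem with an unknown prior

Let $a_i$ be the possible preparation events and $b$ a later measurement result. Bayes' theorem gives

$$P(a_i|b)=\frac{P(b|a_i)P(a_i)}{P(b)}. \tag{1}$$

Suppose that we know the channel $P(b|a_i)$ but not the prior $P(a_i)$, and that we hold $n$ further letters from the same source. We can send each of them through a replica of the channel and keep the first that produces $b$. This letter is distributed exactly according to (1). The method fails only with probability $[1-P(b)]^n$, whatever the size of the alphabet.

In the quantum problem the event $a_i$ prepares a state $\rho_i$ on a separable Hilbert space $\mathcal H$, and $b$ has POM element $\Pi\neq0$. We write $\rho=\sum_iP(a_i)\rho_i$, so that $P(b)=\mathrm{Tr}(\rho\Pi)$, which we take to be positive. The operators $\Xi_i=P(a_i)\rho^{-1/2}\rho_i\rho^{-1/2}$ form a preparation POM on the support of $\rho$. Equation (1) then becomes $P(a_i|b)=\mathrm{Tr}(\rho^{\rm retr}\Xi_i)$, where [2,3]

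$$\rho^{\rm retr}=\frac{\sqrt\rho\,\Pi\sqrt\rho}{P(b)}. \tag{2}$$

For an unbiased source $\rho$ is proportional to the unit operator, and (2) is the state $\Pi/\mathrm{Tr}\,\Pi$ of [1]. The classical method does not produce (2). It produces the postmeasurement state $\sqrt\Pi\rho\sqrt\Pi/P(b)$, in which the factors appear in the wrong order.

We therefore look for a *device*, meaning a quantum channel that may depend on $\Pi$, which converts $\rho^{\otimes n}$ into a state $\omega$ close to (2). We measure closeness by the fidelity $F=(\mathrm{Tr}|\sqrt\omega\sqrt{\rho^{\rm retr}}|)^2$. For every preparation POM, the probabilities $\mathrm{Tr}(\omega\Xi_i)$ then agree with (1) to within $\sqrt{1-F}$ in total variation. The best possible performance is

$$\epsilon_n(\Pi,r,p)=\inf_{\rm devices}\ \sup_\rho\,(1-F), \tag{3}$$

where $\rho$ ranges over all states of rank at most $r$ with $P(b)\ge p$. We take $r\le\dim\mathcal H$ and allow $r=\infty$.

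It is convenient to work with the squared Bures distance $\Delta=2-2\sqrt F$. By Uhlmann's theorem this is the least squared distance between purifications of the two states. It is jointly convex, does not increase under channels, and obeys $1-F\le\Delta\le2(1-F)$ [14].

We assume that $\Pi$ is compact, as it always is in finite dimensions. Its eigenvalues are $\pi_1\ge\pi_2\ge\dots$, with eigenvectors $|h_i\rangle$, and we set $\pi_i=0$ beyond the dimension of $\mathcal H$. We write

$$s=\min\{r,\lceil\sqrt n\rceil\},\qquad \|\Pi\|_s=\pi_1+\dots+\pi_s. \tag{4}$$

## 3. Application to quantum retrodiction

### 3.1. *A retrodictive density operator for any source*

We label the signals $1,\dots,n$ and give the label $0$ to the system whose state is to be retrodicted. Let $S_i$ swap systems $0$ and $i$, and define

$$X=\sum_{i=1}^nS_i .$$

This is a Jucys–Murphy operator [15]. That a swap with a copy of $\rho$ acts on average as multiplication by $\rho$ is the idea behind density matrix exponentiation [16].

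We attach to each system a reference of finite dimension $r$, and let $S_i'$ swap references $0$ and $i$. Let $\mathcal P_n$ project onto the symmetric subspace of $n$ system–reference pairs. Then $(n+1)\mathcal P_{n+1}=(1+\sum_iS_iS_i')\mathcal P_n$. Taking the trace over reference $0$ gives

$$(n+1)\,\mathrm{Tr}_{0'}\mathcal P_{n+1}=(r+X)\mathcal P_n. \tag{5}$$

Bayes' theorem now suggests the form of the rule. Suppose for the moment that $\mathcal H$ is finite dimensional, and assign to the signals the exchangeable prior $\Gamma_n=\int\rho^{\otimes n}d\rho$ [17]. Here $\rho$ is the marginal of a uniformly random pure state of one pair. The operator $\Gamma_n$ is proportional to the trace of $\mathcal P_n$ over the references, so (5) gives $\Gamma_{n+1}\propto(r+X)\Gamma_n$.

The Petz map for measuring system $0$ and retaining the others sends $\rho^{\otimes n}$, together with the result $b$, to

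$$\Gamma_{n+1}^{1/2}\big(\Pi\otimes\Theta^{-1/2}\rho^{\otimes n}\Theta^{-1/2}\big)\Gamma_{n+1}^{1/2},\qquad \Theta=\mathrm{Tr}_0(\Gamma_{n+1}\Pi_0).$$

The factor $\Gamma_n$ is a combination of permutations and commutes with the other operators here, so it cancels and leaves only $r+X$. Since the rank is unknown, we replace $r+X$ by $\max(X,1)$, the operator obtained by raising to $1$ all smaller eigenvalues of $X$. For $\mathrm{Tr}\,\Pi<\infty$, in any dimension, we thus define

$$\rho^{\rm retr}_n=\mathrm{Tr}_{1\dots n}\Big[\sqrt Y\,\big(\Pi\otimes T^{-1/2}\rho^{\otimes n}T^{-1/2}\big)\sqrt Y\Big], \tag{6}$$

where

$$Y=\max(X,1),\qquad T=\mathrm{Tr}_0(Y\Pi_0).$$

The operator $T\ge\mathrm{Tr}\,\Pi$ is invertible, and (6) is a completely positive, trace preserving function of the input $\rho^{\otimes n}$. The device contains no information about the source. For $n=0$ we have $Y=1$, and (6) is exactly $\Pi/\mathrm{Tr}\,\Pi$. The prior served only to motivate (6) and plays no part in the proofs.

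### 3.2. *Swaps as a substitute for the source*

Let $n\ge1$, let $\rho$ have rank at most $r$, and let $|\Psi\rangle=|\psi\rangle^{\otimes n}$ with $|\psi\rangle$ a purification of $\rho$. We write $\rho_0$ for the operator $\rho$ acting on system $0$, and put $B=\sqrt Y-\sqrt{n\rho_0}$. We shall show that

$$\big\|B|\phi\rangle|\Psi\rangle\big\|\le2\sqrt s \tag{7}$$

for every unit vector $|\phi\rangle$ of system $0$ and any ancilla.

The square of the left side is the expectation value in $|\phi\rangle$ of $D=\mathrm{Tr}_{1\dots n}(\rho^{\otimes n}B^2)$. If a unitary $U$ commutes with $\rho$, then $U^{\otimes(n+1)}$ commutes with $B$, and so $U$ commutes with $D$. It follows that $D$ is diagonal in an eigenbasis of $\rho$. We need therefore consider only an eigenvector $|e\rangle$, with eigenvalue $\alpha$.

Let $x$ be the result of measuring $X$ in the state $|e\rangle|\Psi\rangle$, and let $y=\max(x,1)$. We must bound $\langle(\sqrt y-\sqrt{n\alpha})^2\rangle$.

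In this state $\langle S_i\rangle=\alpha$, and $\langle S_iS_j\rangle=\alpha^2$ for $i\ne j$. Hence $x$ has mean $n\alpha$ and variance $n(1-\alpha^2)$. Since $(\sqrt y-\sqrt{n\alpha})^2\le|y-n\alpha|\le1+|x-n\alpha|$, we find

$$\langle(\sqrt y-\sqrt{n\alpha})^2\rangle\le1+\sqrt n. \tag{8}$$

For finite $r$ there is a second bound. We take references of dimension $r$ and insert $\mathcal P_{n+1}\ge(|\psi\rangle\langle\psi|)^{\otimes(n+1)}$ into (5), to obtain

$$(r+X)\mathcal P_n\ \ge\ (n+1)\rho_0\otimes|\Psi\rangle\langle\Psi|\ \ge\ n\alpha\,|e\rangle\langle e|\otimes|\Psi\rangle\langle\Psi|. \tag{9}$$

The projector $\mathcal P_n$ commutes with $X$ and fixes $|\Psi\rangle$, so $x\ge-r$ with certainty. The square root is operator monotone, so (9) also gives $\langle\sqrt{r+x}\rangle\ge\sqrt{n\alpha}$. Therefore

$$\langle(\sqrt{r+x}-\sqrt{n\alpha})^2\rangle=r+2n\alpha-2\sqrt{n\alpha}\,\langle\sqrt{r+x}\rangle\le r.$$

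For $x\ge-r$ we have $|y-(r+x)|\le r$, and hence $|\sqrt y-\sqrt{r+x}|\le\sqrt r$. The triangle inequality now gives

$$\langle(\sqrt y-\sqrt{n\alpha})^2\rangle\le4r. \tag{10}$$

The smaller of the bounds (8) and (10) is at most $4s$, which proves (7).

### 3.3. *Accuracy of the rule*

It costs nothing to treat a more general device. Let $L$ be a bounded operator from an input space into system $0$ and an ancilla, with $L^\dagger L$ invertible. We extend $L$ by the unit operator on the signals and set

$$K=\sqrt Y L,\qquad W=K(K^\dagger K)^{-1/2}. \tag{11}$$

Because $Y\ge1$, the operator $W$ is a well defined isometry. It does not depend on $\rho$.

Let $\sigma>0$ be a singular value of $\sqrt{\rho_0}L$, with unit singular vectors satisfying $\sqrt{\rho_0}L|e\rangle=\sigma|f\rangle$ and $L^\dagger\sqrt{\rho_0}|f\rangle=\sigma|e\rangle$. We abbreviate $\mathbf e=|e\rangle|\Psi\rangle$, $\mathbf f=|f\rangle|\Psi\rangle$ and $\tau=\sqrt n\,\sigma$. Then

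$$K\mathbf e-\tau\mathbf f=BL\mathbf e,\qquad K^\dagger\mathbf f-\tau\mathbf e=L^\dagger B\mathbf f.$$

By (7), each of these vectors has norm at most $\delta=2\sqrt s\,\|L\|$.

We now use a standard device of perturbation theory [18] and introduce

$$G=\begin{pmatrix}0&K^\dagger\\K&0\end{pmatrix},\qquad \mathbf z=\begin{pmatrix}\mathbf e\\ \mathbf f\end{pmatrix}.$$

We have $\|(G-\tau)\mathbf z\|\le\sqrt2\,\delta$. The same bound holds with $|G|$ in place of $G$, because $||x|-\tau|\le|x-\tau|$ for real $x$. The operator $|G|$ is block diagonal with upper block $|K|=(K^\dagger K)^{1/2}$, so $\|(|K|-\tau)\mathbf e\|\le\sqrt2\,\delta$. The identity

$$\tau(W\mathbf e-\mathbf f)=W(\tau-|K|)\mathbf e+(K\mathbf e-\tau\mathbf f)$$

then gives

$$n\sigma^2\|W\mathbf e-\mathbf f\|^2\le(1+\sqrt2)^2\delta^2\le24\,s\|L\|^2. \tag{12}$$

Suppose that there are $\nu$ non-zero singular values $\sigma_i$, and let $q=\sum_i\sigma_i^2=\mathrm{Tr}(L^\dagger\rho_0L)$. The vectors $q^{-1/2}\sum_i\sigma_i|e_i\rangle|i\rangle$ and $q^{-1/2}\sum_i\sigma_i|f_i\rangle|i\rangle$ purify $L^\dagger\rho_0L/q$ and $\sqrt{\rho_0}LL^\dagger\sqrt{\rho_0}/q$ respectively. Summing (12) over $i$ shows that $W$ converts the first state into the second, each accompanied by $\rho^{\otimes n}$, with error

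$$\Delta\le\frac{24\,s\,\nu\,\|L\|^2}{nq}. \tag{13}$$

To recover (6) we take a one-dimensional input space and let $L$ be the vector $\sum_i\sqrt{\pi_i}\,|h_i\rangle|h_i\rangle$. Then $K^\dagger K=T$, $\|L\|^2=\mathrm{Tr}\,\Pi$, $\nu=1$ and $q=P(b)$. On discarding the ancilla and the signals, the output is (6) and the target is (2). Hence

$$1-F(\rho_n^{\rm retr},\rho^{\rm retr})\le\frac{24\,s\,\mathrm{Tr}\,\Pi}{n\,P(b)} \tag{14}$$

for every source, with $s$ evaluated at its actual rank. The same bound holds if the signals are kept and the target is $\rho^{\rm retr}\otimes\rho^{\otimes n}$, so the signals are returned almost undisturbed.

### 3.4. *POM elements of high rank*

The trace in (14) can be large or infinite. We can do better by combining (11) with the classical method of section 2. Let $E_k$ project onto $|h_1\rangle,\dots,|h_k\rangle$, so that

$$\Pi=\sum_k(\pi_k-\pi_{k+1})E_k.$$

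First consider one projector, and take $L$ to be the inclusion of its range in $\mathcal H$. Then $\|L\|=1$, $\nu\le\min(k,r)$ and $q=q_k=\mathrm{Tr}(\rho E_k)$. By (13), the corresponding isometry $W_k$ converts $E_k\rho E_k/q_k$ into $\sqrt\rho E_k\sqrt\rho/q_k$ with an error $\Delta_k$ obeying

$$q_k\Delta_k\le\frac{24\,s\min(k,s)}{n}. \tag{15}$$

We have replaced $\min(k,r)$ by $\min(k,s)$ here. This makes a difference only if $s<r$ and $s<k$. In that case $s^2\ge n$, and (15) follows from $q_k\Delta_k\le2$.

For $n\ge2$ the complete device works as follows. On each of the first $\lceil n/2\rceil$ signals we measure $\{E_k,1-E_k\}$, drawing $k$ afresh with probability $(\pi_k-\pi_{k+1})/\pi_1$. We keep the first signal that gives the result $E_k$, and apply $W_k$ to it and the remaining $\lfloor n/2\rfloor\ge n/3$ signals. If no trial succeeds we output a fixed state.

Each trial succeeds with probability $P(b)/\pi_1$, so all of them fail with probability at most $2\pi_1/[\mathrm e\,nP(b)]$. Given success, the value $k$ has probability $(\pi_k-\pi_{k+1})q_k/P(b)$. With these weights the states $\sqrt\rho E_k\sqrt\rho/q_k$ average to (2). We now use the joint convexity of $\Delta$, the bound (15) and the identity $\sum_k(\pi_k-\pi_{k+1})\min(k,s)=\|\Pi\|_s$. These give

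$$1-F\le\Delta\le\frac{4\pi_1/\mathrm e+72\,s\|\Pi\|_s}{nP(b)}\le\frac{74\,s\|\Pi\|_s}{nP(b)}. \tag{16}$$

This device also needs no knowledge of $\rho$, its rank or $P(b)$.

## 4. The limit to accuracy

We now show that no device can improve on (16) by more than a constant factor. We construct sources whose signals carry the complex conjugate of a subspace, while the retrodictive state contains the subspace itself. The difficulty of complex conjugation is familiar from the universal NOT gate [19]. It has been used to bound the cost of canonical purification [13], and has been determined for mixed states [20]. We need a version that remains useful when the relevant part of the output has very small weight, and we derive it directly.

### 4.1. *A family of sources*

Assume that $0<p\le\pi_1/4$ and that $t=\min\{s,\dim\ker\Pi\}\ge2$. We set

$$m=\max(2,t-1),\qquad k=\min\{\lfloor m/2\rfloor,\mathrm{rank}\,\Pi\},\qquad\kappa=\pi_1+\dots+\pi_k.$$

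Since $m\ge2t/3$ and $\lfloor m/2\rfloor\ge t/4$, we have

$$m\kappa\ge t\|\Pi\|_t/6. \tag{17}$$

Let $\mathcal Z$ be an $m$-dimensional subspace of $\ker\Pi$, with projector $Z$. There are two cases.

(a) If $p\le\kappa/2m$, we put $|u_i\rangle=|h_i\rangle$ for $i\le k$, $\theta=pk/\kappa$ and $\beta=0$.

(b) If $p>\kappa/2m$, then $m>2$ and so $m+1=t$. There is thus a unit vector $|g_0\rangle$ in $\ker\Pi$ orthogonal to $\mathcal Z$. We put

$$|g\rangle=\frac{|h_1\rangle+|g_0\rangle}{\sqrt2},\qquad|u_1\rangle=\frac{|h_1\rangle-|g_0\rangle}{\sqrt2},$$

together with $|u_i\rangle=|h_i\rangle$ for $2\le i\le k$ and $\theta=k/2m$. The weight $\beta$ will be fixed below.

In both cases $\theta\le k/2m\le1/4$.

Let $V=(|v_1\rangle,\dots,|v_k\rangle)$ be a Haar-random orthonormal set in $\mathcal Z$, and let $Q_V=Z-\sum_i|v_i\rangle\langle v_i|$. Our sources are

$$\rho_V=\beta|g\rangle\langle g|+(1-\beta)AA^\dagger,\qquad A=\sqrt{\frac\theta k}\sum_i|u_i\rangle\langle v_i|+\sqrt{\frac{1-\theta}m}\,Z. \tag{18}$$

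They have unit trace and rank at most $t\le r$. With $\mu=\theta/k+(1-\theta)/m$, the vectors $|\varphi_i\rangle=\mu^{-1/2}A|v_i\rangle$ are orthonormal, and

$$AA^\dagger=\mu\sum_i|\varphi_i\rangle\langle\varphi_i|+\frac{1-\theta}{m}Q_V. \tag{19}$$

Let $\kappa'=\sum_i\langle u_i|\Pi|u_i\rangle$. This equals $\kappa$ in case (a), and lies between $\kappa/2$ and $\kappa$ in case (b). We find

$$P(b)=\beta\pi_1/2+(1-\beta)\theta\kappa'/k. \tag{20}$$

In case (a) this equals $p$. In case (b) it is less than $p$ at $\beta=0$ and at least $p$ at $\beta=1/2$. We choose $\beta\le1/2$ so that it equals $p$.

The retrodictive state has two properties that we shall need. First, $Q_V$ commutes with $\rho_V$ and $Q_V\Pi=0$, so

$$\mathrm{Tr}(Q_V\rho_V^{\rm retr})=0. \tag{21}$$

Secondly, by (19), its weight in $\mathcal Z$ is

$$w=\mathrm{Tr}(Z\rho_V^{\rm retr})=\frac{(1-\beta)\theta\kappa'}{kp}\cdot\frac{1-\theta}{m\mu},$$

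which is independent of $V$. The last factor is at least $3/5$, and hence

$$w\ge\frac35\ \ \text{in case (a)},\qquad w\ge\frac{3\kappa}{40mp}\ge\frac3{10m}\ \ \text{in case (b)}. \tag{22}$$

### 4.2. *The information in the signals*

We fix an orthonormal basis $\{|j\rangle\}$ of $\mathcal Z$, and denote complex conjugation in this basis by a star. The vector $\sum_jA|j\rangle\otimes|j\rangle$ purifies $AA^\dagger$. We purify the term in $|g\rangle$ with one further reference state, orthogonal to $\mathcal Z$. This gives a purification of $\rho_V$ of the form

$$|\psi_V\rangle=\sqrt\xi\,|\chi_V\rangle+\sqrt{1-\xi}\,|\Omega\rangle,\qquad|\chi_V\rangle=\frac1{\sqrt k}\sum_i|u_i\rangle|v_i^*\rangle, \tag{23}$$

where $\xi=(1-\beta)\theta$. The unit vector $|\Omega\rangle$ is independent of $V$ and orthogonal to $\mathrm{span}\{|u_i\rangle\}\otimes\mathcal Z$.

It follows that $|\psi_V\rangle^{\otimes n}=\sum_N\sqrt{p_N}\,I_N|\chi_V\rangle^{\otimes N}$. Here $p_N$ is the binomial distribution for $n$ trials with success probability $\xi$. The isometry $I_N$ inserts $n-N$ factors $|\Omega\rangle$ in an equal superposition of all positions, and is independent of $V$.

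Let $\omega_V$ be the output of an arbitrary device. Multiplying $V$ by a phase leaves both its distribution and $Q_V$ unchanged, so terms with different $N$ do not interfere in the following averages over $V$:

$$\mathbb E\,\mathrm{Tr}(Z\omega_V)=\sum_Np_N\mathrm{Tr}(J_NM_0),\qquad\mathbb E\,\mathrm{Tr}(Q_V\omega_V)=\sum_Np_N\mathrm{Tr}(J_NM_1). \tag{24}$$

In these expressions $\chi=(|\chi_V\rangle\langle\chi_V|)^{\otimes N}$ and

$$M_0=\mathbb E(\chi)\otimes1,\qquad M_1=\mathbb E(\chi\otimes Q_V^*).$$

The last tensor factor, labelled $0$, is a copy of $\mathcal Z$. The operator $J_N$ is the transposed Choi operator of the map that applies $I_N$, discards the references, applies the device and compresses the output to $\mathcal Z$. All we use is that $J_N\ge0$ and $\mathrm{Tr}_0J_N\le1$.

To compare $M_1$ with $M_0$, let $C_{jj'}$ be the sum of $|j\rangle\langle j'|$ over the $N$ factors $\mathcal Z$ in $\chi$. Then $\tilde X=\sum_{jj'}C_{jj'}\otimes|j'\rangle\langle j|_0$ is the sum of the swaps of these factors with factor $0$.

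By invariance of the Haar measure, $M_1$ commutes with $C_{jj'}+|j\rangle\langle j'|_0$. That is,

$$C_{jj'}M_1=M_1C_{jj'}+M_1|j\rangle\langle j'|_0-|j\rangle\langle j'|_0M_1.$$

We multiply on the left by $|j'\rangle\langle j|_0$ and sum over $j$ and $j'$, to find

$$\tilde XM_1=\mathbb E\big[(\chi\otimes1)\tilde X(1\otimes Q_V^*)\big]+(\mathrm{Tr}_0M_1)\otimes1-mM_1.$$

Each swap moves a vector in the span of the $|v_i^*\rangle$ into factor $0$, where $Q_V^*$ annihilates it. Thus $(1\otimes Q_V^*)\tilde X(\chi\otimes1)=0$, and the first term, which is the average of its adjoint, vanishes. Since $\mathrm{Tr}\,Q_V^*=m-k$, we are left with

$$(m+\tilde X)M_1=(m-k)M_0. \tag{25}$$

Taking the adjoint shows that $\tilde X$, $M_1$ and $M_0$ commute. As $M_1\ge0$, it follows for any positive integer $\ell$ that

$$(m+\ell)M_1\ge(m-k)\big(M_0-M_0\mathbf 1_{\tilde X>\ell}\big), \tag{26}$$

where $\mathbf 1_{\tilde X>\ell}$ is a spectral projector.

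We bound the last term with two standard facts about the Schur–Weyl decomposition of $\mathcal Z^{\otimes N}$.

(i) On the component with Young diagram $\lambda$, the eigenvalues of $\tilde X$ are contents (column minus row) of boxes that can be added to $\lambda$ [15]. They are therefore at most the length $\lambda_1$ of the first row.

(ii) For $N$ copies of a maximally mixed state of rank $k$, the length $\lambda_1$ is distributed as the length of the longest weakly increasing subsequence in a uniformly random word of $N$ letters from an alphabet of size $k$ [21].

Let $R_\ell$ project onto the components with $\lambda_1\ge\ell$. It commutes with $\tilde X$, which is permutation invariant. It also commutes with $M_0$, because $\mathbb E(\chi)$ commutes with $U^{\otimes N}$ for every unitary $U$ on $\mathcal Z$. Fact (i) therefore gives $M_0\mathbf 1_{\tilde X>\ell}\le M_0R_\ell$.

The marginal of $|\chi_V\rangle$ on $\mathcal Z$ is maximally mixed of rank $k$. Using $\mathrm{Tr}_0J_N\le1$, fact (ii) and a union bound over subsequences, we obtain

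$$\mathrm{Tr}(J_NM_0R_\ell)\le\mathbb E\,\mathrm{Tr}(\chi R_\ell)\le\binom N\ell\binom{\ell+k-1}{\ell}k^{-\ell}. \tag{27}$$

The binomial average of $\binom N\ell$ is $\binom n\ell\xi^\ell$. For $\ell\ge k$, the average of (27) is therefore at most $(4\mathrm e\,n\xi/k\ell)^\ell$. We choose

$$\ell=3m+\lceil22n\xi/k\rceil.$$

The average is then at most $2^{-3m}\le3/(80m)$, and this is at most $w/8$ by (22). Combining (24), (26) and (27) gives

$$\mathbb E\,\mathrm{Tr}(Q_V\omega_V)\ge\frac{m-k}{m+\ell}\Big[\mathbb E\,\mathrm{Tr}(Z\omega_V)-\frac w8\Big]. \tag{28}$$

### 4.3. *The optimal error*

Let $\epsilon$ be the largest infidelity of the device over the sources (18). Equation (21) and the monotonicity of the fidelity imply $\mathrm{Tr}(Q_V\omega_V)\le\epsilon$.

If $\epsilon\le w/8$, then $\Delta\le w/4$. Applying $Z$ to the closest purifications then shows that $\sqrt{\mathrm{Tr}(Z\omega_V)}\ge\sqrt w-\sqrt w/2$, so the bracket in (28) is at least $w/8$. Thus

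$$\epsilon\ge\frac{m-k}{m+\ell}\cdot\frac w8\ge\frac{mw}{16\,(5m+22n\theta/k)}. \tag{29}$$

This is evidently true also if $\epsilon>w/8$.

In case (a) we have $n\theta/k=np/\kappa$, and (22) gives

$$\epsilon\ge\frac1{720}\min\Big\{1,\frac{m\kappa}{np}\Big\}.$$

In case (b) we have $n\theta/k=n/2m$ and $m=t-1<\sqrt n$, so

$$\epsilon\ge\frac{3m\kappa}{640\,p\,(5m^2+11n)}\ge\frac{3m\kappa}{10240\,np}.$$

With (17), both cases yield

$$\epsilon_n(\Pi,r,p)\ge\frac1{20480}\min\Big\{1,\frac{t\|\Pi\|_t}{np}\Big\}. \tag{30}$$

It remains to replace $t$ by $s$. Let $n\ge2$ and $r\ge2$, so that $s\ge2$.

If $\mathcal H$ has finite dimension $d\ge3$ and $\mathrm{rank}\,\Pi\le d/2$, then $t\ge\max(2,s/2)$. Hence $t\|\Pi\|_t\ge s\|\Pi\|_s/4$.

If $\mathcal H$ is infinite dimensional, we truncate $\Pi$ to its first $M\ge s$ eigenvalues. The truncated element has an infinite-dimensional kernel, so (30) applies to it with $t=s$, and $\|\Pi\|_s$ is unchanged. The sources (18) constructed for it have $\mathrm{Tr}(\rho_V\Pi)\ge p$. Their retrodictive states for the truncated and the full element differ by at most $2\pi_{M+1}/p$ in trace norm. The fidelity is uniformly continuous in this norm, so letting $M\to\infty$ gives (30) for $\Pi$ with $t=s$.

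Together with (16), this establishes our main result. *Let $\Pi$ be a non-zero POM element that is either compact on an infinite-dimensional space, or of rank at most $d/2$ in dimension $d\ge3$. For all $n\ge2$, $r\ge2$ and $0<p\le\pi_1/4$,*

$$10^{-5}\min\Big\{1,\frac{s\|\Pi\|_s}{np}\Big\}\ \le\ \epsilon_n(\Pi,r,p)\ \le\ 74\min\Big\{1,\frac{s\|\Pi\|_s}{np}\Big\}. \tag{31}$$

*The upper bound holds for every compact element and all $r$ and $p$, and is attained by a device that depends only on $\Pi$ and $n$.*

By (14), the closed expression (6) is itself optimal up to a constant factor whenever $\mathrm{Tr}\,\Pi$ is comparable with $\|\Pi\|_s$. This includes every element in (31) of rank at most $s$. The condition $r\ge2$ is needed because a pure source is its own retrodictive state.

## 5. Quantum optical examples

A field mode has an infinite-dimensional state space, in which no source is unbiased. Our results apply to it directly, with no photon-number cut-off. We revisit two measurements considered in [1], and write $\asymp$ for equality up to universal constant factors.

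### 5.1. *Inefficient photodetection*

A detector of efficiency $\eta$ that records $j$ counts has the POM element

$$\Pi_j=\sum_{l\ge j}\binom lj\eta^j(1-\eta)^{l-j}|l\rangle\langle l|,$$

with $\mathrm{Tr}\,\Pi_j=1/\eta$. The retrodictive state found in [1] is $\eta\Pi_j$, which is diagonal in photon number. The state (2) will in general have number coherences inherited from the source. By (14), the rule (6) reproduces it for any light source with infidelity at most $24\lceil\sqrt n\rceil/[\eta nP(j)]$.

For the result $j=0$ the eigenvalues are $(1-\eta)^l$, so $\|\Pi_0\|_s=[1-(1-\eta)^s]/\eta\asymp\min(s,1/\eta)$. If nothing is known about the rank or energy of the source, (31) gives, for $p\le1/4$,

$$\epsilon_n\asymp\min\Big\{1,\frac1{\eta p\sqrt n}\Big\}. \tag{32}$$

For a small infidelity $\epsilon$, of order $(\eta p\epsilon)^{-2}$ pulses are therefore necessary and sufficient. A source known to be diagonal in photon number could be handled by the method of section 2, with an error that falls exponentially in $n$.

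### 5.2. *Projection synthesis*

A beam splitter with a pure reference field and two ideal counters gives POM elements of rank one, $\Pi\propto|\phi\rangle\langle\phi|$. The rule of [1] assigns the state $|\phi\rangle$, whereas (2) is the pure state proportional to $\sqrt\rho\,|\phi\rangle$.

Consider the sources of rank at most $r$, where $r\ge2$, for which $\langle\phi|\rho|\phi\rangle\ge q$, where $q\le1/4$. By (31), the number of pulses needed for a small infidelity $\epsilon$ is

$$n\asymp\min\Big\{\frac r{q\epsilon},\ \frac1{(q\epsilon)^2}\Big\}, \tag{33}$$

and (6) attains this number. The cost grows in proportion to the rank until $r$ reaches about $1/q\epsilon$, and is independent of the rank thereafter.

## 6. Conclusion

The normalised POM element of Barnett, Pegg and Jeffers is the $n=0$ member of a sequence of retrodictive states, given by (6). None of these needs a description of the source, and for every source they converge to the state given by the quantum form of Bayes' theorem. A modified device covers elements of large or infinite trace. The optimal error is given by (31), and it depends on the measurement only through the sum of the $s$ largest eigenvalues of the POM element. It falls as $1/n$ for sources of fixed rank. For an element of finite trace and an unrestricted source in infinite dimensions it falls as $1/\sqrt n$. The corresponding classical error falls exponentially.

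Some questions remain. We have not tried to optimise the constants in (31). For finite-dimensional elements with a small kernel, (30) is weaker than (31) and may not apply, and the true error can be smaller than our upper bound, as the trivial element $\Pi=1$ shows. We have also counted only signals and not gates. It would be useful to know how simply the operator $\sqrt Y$ can be realised in an optical system.
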